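\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}^d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Which Prices Survive the Limit]{Robust Market Convergence:\\ Which Prices Survive the Limit}
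\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limits of hedging prices when discrete time markets with model uncertainty approximate a nondegenerate robust diffusion market. In every dimension, and for every consistent approximation with bounded rescaled increments, the continuous time superhedging price is a sharp threshold. With more capital, a path-dependent claim can be hedged with a failure probability that is exponentially small, uniformly over all models. With less capital, the failure probability stays away from zero. At exponential confidence levels we obtain worst-case expectations under a pathwise entropy budget. Exact superhedging behaves differently. For two or more assets, no approximation with converging supports preserves the superhedging prices of the uncertain volatility model, or those of a generic model, whereas a suitable approximation with short memory always does. The proofs rest on a Hausdorff convergence theorem for uncertainty sets with merely continuous coefficients.
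\end{abstract}

\maketitle

\section{Introduction}

A robust market is a set of probability measures, each of which is a possible law of the prices. In discrete time the standard framework is that of Bouchard and Nutz \cite{BN}. In continuous time one considers semimartingales whose drift and covariance lie in a set $\Theta(X_t)$. Since trading is discrete, the continuous model should be judged by what it says about discrete markets with a small time step $h$.

Criens \cite{Cr} introduced robust Stroock--Varadhan conditions. For Lipschitz coefficients, he proved that they imply convergence of the uncertainty sets in the Hausdorff metric. He then asked whether this convergence preserves financial structure, and he showed that superhedging prices converge for a one-dimensional robust binomial model. Convergence of the sets does not settle the question, because superhedging depends on the supports of the increments, while the limit only records two of their moments.

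This paper treats the question for general nondegenerate markets. Let $\pi(f)$ be the continuous time robust superhedging price of a claim $f \geq 0$. Let $\pi_h^\eps(f)$ be the least capital with which $f$ can be hedged in the discrete market, keeping the wealth nonnegative, so that the hedge fails with probability at most $\eps$ under every model. There are three regimes.

\emph{Subexponential confidence.} If $\eps_h \to 0$ and $h \log \eps_h \to 0$, then
\[
\pi_h^{\eps_h}(f) \longrightarrow \pi(f)
\]
for every consistent approximation (Theorem~\ref{t:threshold}). No completeness, convexity or Lipschitz property is required, and the transition laws may depend on the whole past. In this sense the continuous model always gives the right price.

\emph{Exponential confidence.} If $\eps_h = e^{-\kappa/h}$, the approximation becomes visible through a Cram\'er transform $I$ of its increments. The relevant quantity is the supremum of $E^Q[f]$ over martingale laws with $\int_0^T I(X_t, d\langle X\rangle_t/dt)\,dt \leq \kappa$. Theorem~\ref{t:ldp} gives upper and lower bounds of this form in general. They coincide for two classes of models, one of which contains all robust random walks.

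\emph{Exact superhedging.} For $\eps = 0$ and converging supports, we give a necessary and sufficient condition for the preservation of prices (Theorem~\ref{t:exact}). In dimension one it can always be met. In higher dimensions it cannot be met for the usual uncertain volatility models, nor for a generic set of covariances (Theorem~\ref{t:nogo}). Thus the binomial theorem of \cite{Cr} has no analogue for these markets, and neither has He's approximation of complete markets \cite{He}. The obstruction disappears if the supports may react to the recent realized covariance (Theorem~\ref{t:memory}).

The common tool is Theorem~\ref{t:sets}. It shows that, under ellipticity, the Hausdorff convergence in \cite{Cr} needs only continuity of $\Theta$, as in the classical theory \cite{SV}. It also needs no parameterization and no approximation of the driving noise. This matters below, since we apply it to sets of martingale measures for which no Lipschitz parameterization is at hand.

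We turn to related work. Convergence of worst-case expectations is studied in \cite{DNS, KD}. For Markovian payoffs it also follows from \cite{BS} whenever a comparison principle holds. The analytic input to Theorem~\ref{t:sets} is the Sobolev theory of \cite{DKL}. Our prices $\pi_h^\eps$ are robust versions of the quantile hedging prices of \cite{FL}. For a single random walk, hedging with a vanishing failure probability is studied by Kreps and Schachermayer \cite{KS}. Theorem~\ref{t:threshold} allows nondominated uncertainty, several assets and path dependence of the dynamics, and it gives an exponential bound. An entropy of the volatility appears in the limit of utility indifference prices found by Cohen and Dolinsky \cite{CD}. That superhedging prices in incomplete trees tend to nonlinear expectations is known, see \cite{MT, NKTT}, and \cite{Ku} for frictions. Theorem~\ref{t:nogo} concerns the inverse problem of which limits can occur. The construction in Theorem~\ref{t:memory} uses Blackwell's approachability argument \cite{Bl}, and hedging under constraints on realized variance goes back to \cite{My}.

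Section~\ref{s:setting} introduces the markets and states the convergence of the uncertainty sets. Section~\ref{s:prices} contains the results on prices. Sections~\ref{s:pfsets}--\ref{s:pfexact} contain the proofs.

\section{The Markets and their Convergence}\label{s:setting}

\subsection{The Coefficients and Assumptions}
Fix $d \geq 1$ and $T > 0$. The step size is $h = T/N$ with $N \in \mathbb N$, and it is always taken small enough. On the symmetric matrices $\bS$ we use the inner product $A : a = \operatorname{tr}(Aa)$ and its norm. Hausdorff distances are denoted by $\mathsf h$, and $\co$ is the convex hull.

A \emph{history} is a finite sequence $y = (y_0, \dots, y_k)$ in $\R^d$, and we write $\bar y := y_k$. A \emph{discrete market} assigns to each history a nonempty set $\cP_h(y)$ of probability measures on $\R^d$. These are the possible laws of the rescaled increment $\xi_{k+1} := (y_{k+1} - y_k)/\sqrt h$. For such a law $\nu$, set
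\[
b_h(\nu) := h^{-1/2} \int \xi \, \nu(d\xi), \qquad a(\nu) := \int \xi \xi^* \, \nu(d\xi).
\]

\begin{SA}\label{sa:1}
The graph of $\cP_h$ is analytic. There are $R, \delta_0 > 0$ such that every $\nu \in \cP_h(y)$ is supported in $\{|\xi| \leq R\}$ and satisfies $|b_h(\nu)| \leq R$ and $a(\nu) \geq \delta_0 \Id$.
\end{SA}

\begin{SA}\label{sa:2}
There is a continuous map $\Theta$ from $\R^d$ to the nonempty compact convex subsets of $\R^d \times \bS$ such that
\[
\sup_y \mathsf h \big( \co \{ (b_h(\nu), a(\nu)) : \nu \in \cP_h(y) \}, \, \Theta(\bar y) \big) \to 0, \qquad h \to 0.
\]
\end{SA}

We denote the projection of $\Theta(x)$ to $\bS$ by $\sA(x)$.

\subsection{The Discrete and Continuous Time Frameworks}
Let $X$ be the coordinate process on $\Omega := C([0,T]; \R^d)$. We identify a discrete path with its linear interpolation, so that $X_{kh} = y_k$. The set $\sD^h(x)$ consists of the laws on $\Omega$ obtained by starting in $x$ and drawing each increment from a universally measurable selector of $\cP_h$. It need not be convex. Universally measurable selectors of sets with analytic graph exist by the Jankov--von Neumann theorem \cite[Chapter 7]{BeS}, which we use without further comment.

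The set $\sC(x)$ consists of the laws of continuous semimartingales that start in $x$ and whose differential characteristics satisfy $(b_t, a_t) \in \Theta(X_t)$ a.e. For a set-valued map $K$, let $\sM(x; K)$ be the set of continuous martingale laws that start in $x$ and satisfy $a_t := d\langle X\rangle_t/dt \in K(X_t)$ a.e. We abbreviate
\[
\sM(x) := \sM(x; \sA), \qquad \sM_R(x) := \sM(x; \{a \geq 0 : \operatorname{tr} a \leq R^2\}).
\]
These sets are compact and convex. By Girsanov's theorem, $\sM(x)$ is the set of equivalent martingale measures of $\sC(x)$.

\subsection{The Convergence Result}
Fix any metric for the weak topology of laws on $\Omega$.

\begin{theorem}\label{t:sets}
If $x_h \to x$, then $\mathsf h(\sD^h(x_h), \sC(x)) \to 0$. In particular, for each $P \in \sC(x)$ there are $P_h \in \sD^h(x_h)$ with $P_h \to P$ weakly.
\end{theorem}

This complements \cite{Cr}, where the coefficients are Lipschitz but may degenerate, and where the increments need not be bounded.

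\section{Convergence of Robust Hedging Prices}\label{s:prices}

In this section we also assume that the sets $\cP_h(y)$ are compact and that $\cP_h$ has a Borel graph. Fix $x \in \R^d$ and a bounded continuous claim $f \colon \Omega \to [0,\infty)$. Its continuous time robust superhedging price, in dual form (see \cite{Nu} and \cite[Section 3]{Cr}), is
\[
\pi(f) := \sup_{Q \in \sM(x)} E^Q[f].
\]
A capital $z$ and a universally measurable strategy $\phi$ give the terminal wealth
\[
W := z + \sum_{k < N} \phi_k(y_0, \dots, y_k) \cdot (y_{k+1} - y_k).
\]
We call $(z, \phi)$ \emph{admissible} if $W \geq 0$ almost surely under every $P \in \sD^h(x)$. This excludes doubling strategies. For $\eps \in [0,1)$, let
\[
\pi_h^\eps(f) := \inf \Big\{ z : \text{there is an admissible } (z,\phi) \text{ with } \sup_{P \in \sD^h(x)} P(W < f) \leq \eps \Big\}.
\]
Then $\pi_h^0(f)$ is the superhedging price of \cite{BN}.

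\subsection{The Continuous Price as a Threshold}

\begin{theorem}\label{t:threshold}
\begin{enumerate}
\item[(i)] For every $z > \pi(f)$ there is $\kappa > 0$ such that, for all small $h$, some admissible $(z,\phi)$ satisfies $\sup_{P \in \sD^h(x)} P(W < f) \leq e^{-\kappa/h}$.
\item[(ii)] If $\eps_h \to 0$, then $\liminf_{h \to 0} \pi_h^{\eps_h}(f) \geq \pi(f)$. The same holds along subsequences.
\end{enumerate}
Consequently, $\pi_h^{\eps_h}(f) \to \pi(f)$ whenever $\eps_h \to 0$ and $h \log \eps_h \to 0$.
\end{theorem}

\subsection{Exponential Confidence Levels}
For $p \in \R^d$ and $A \in \bS$, define
\[
\ell(\nu, p, A) := \log \int e^{p \cdot \xi + \xi \cdot A \xi} \, \nu(d\xi), \qquad H_h(y, A) := \min_{p} \max_{\nu \in \cP_h(y)} \ell(\nu, p, A).
\]

\begin{condition}\label{c:H}
There is a continuous $H \colon \R^d \times \bS \to \R$ such that $\sup_y |H_h(y,A) - H(\bar y, A)| \to 0$ for every $A$.
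\end{condition}

Under this condition, set
\begin{equation}\label{e:IJ}
I(x,a) := \sup_{A \in \bS} \{ A : a - H(x,A) \}, \qquad J_t := \int_0^t I(X_s, a_s)\, ds,
\end{equation}
and
\begin{equation}\label{e:V}
V(\kappa) := \sup \big\{ E^Q[f] : Q \in \sM_R(x), \ J_T \leq \kappa \ Q\text{-a.s.} \big\}.
\end{equation}
Call $Q \in \sM_R(x)$ \emph{regular} if there are $\delta, M > 0$ such that $a_t \geq \delta \Id$ and $I(X_t,a_t) \leq M$ a.e. Let $V^\circ(\kappa)$ be the supremum of $E^Q[f]$ over regular $Q$ with $J_T < \kappa$ a.s.

\begin{theorem}\label{t:ldp}
Assume Condition~\ref{c:H}, and let $h \log(1/\eps_h) \to \kappa \in (0,\infty)$. Then
\begin{equation}\label{e:bounds}
V^\circ(\kappa) \leq \liminf_{h \to 0} \pi_h^{\eps_h}(f) \leq \limsup_{h \to 0} \pi_h^{\eps_h}(f) \leq V(\kappa).
\end{equation}
Moreover, $\pi_h^{\eps_h}(f) \to V(\kappa)$ in the following cases.
\begin{enumerate}
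\item[(a)] For every $\kappa$, if $H(x,A) = H_0(\sigma(x)^* A \sigma(x))$ for a bounded Lipschitz matrix function $\sigma$ with bounded inverse.
\item[(b)] For all but countably many $\kappa$, if there are $\delta, M > 0$ such that $I(x,a) < \infty$ implies $a \geq \delta \Id$ and $I(x,a) \leq M$.
\end{enumerate}
\end{theorem}

Case (a) covers increments $\sigma(\bar y)\zeta + O(\sqrt h)$, where the law of $\zeta$ ranges over a fixed compact set. Outside (a) and (b) we prove only the bounds \eqref{e:bounds}.

\subsection{Exact Superhedging}
Let $\Xi_h(y)$ be the closure of the union of the supports of the laws in $\cP_h(y)$. For a compact set $\Xi \subset \R^d$, define
\[
\Gamma(\Xi) := \{ a(\mu) : \mu \text{ is a centered probability measure on } \Xi \}.
\]

\begin{condition}\label{c:supp}
There is a continuous compact-valued map $\Xi$ with $\sup_y \mathsf h(\Xi_h(y), \Xi(\bar y)) \to 0$.
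\end{condition}

If $\cP_h(y)$ does not depend on $y$, this holds automatically along a subsequence.

\begin{theorem}\label{t:exact}
Assume Condition~\ref{c:supp}. Then $\pi_h^0(f) \to \pi(f)$ for all initial values and all claims if and only if $\Gamma(\Xi(x)) = \sA(x)$ for all $x \in \R^d$.
\end{theorem}

Let $\mathcal K$ be the space of nonempty compact convex sets of positive definite matrices. With the Hausdorff metric it is a Baire space. Call $K \in \mathcal K$ \emph{representable} if $K = \Gamma(\Xi)$ for some compact $\Xi$. For $d = 1$, every $K = [l^2, u^2]$ is representable, by $\Xi = [-u,-l] \cup [l,u]$. This explains the binomial theorem of \cite{Cr}.

\begin{theorem}\label{t:nogo}
Let $d \geq 2$.
\begin{enumerate}
\item[(i)] For $0 < l < u$ and $0 < l_i < u_i$, the sets
\[
\{ a : l \Id \leq a \leq u \Id \} \qquad \text{and} \qquad \{ \operatorname{diag}(a_1, \dots, a_d) : l_i \leq a_i \leq u_i \}
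\]
are not representable.
\item[(ii)] The representable sets form a meagre subset of $\mathcal K$.
\end{enumerate}
If $\sA(x)$ is not representable for some $x$, then no approximation that satisfies Condition~\ref{c:supp} preserves all superhedging prices.
\end{theorem}

Condition~\ref{c:supp} cannot be dropped from the last statement.

\begin{theorem}\label{t:memory}
Let $\Theta$ be bounded and uniformly continuous, with nonempty compact convex values and $a \geq \delta_0 \Id$ on every $\sA(x)$. There are discrete markets that satisfy the standing assumptions with this $\Theta$, and for which $\pi_h^0(f) \to \pi(f)$ for all initial values and all claims. Their transition laws depend only on the time and on the last $O(h^{-1/4})$ prices.
\end{theorem}

\begin{example}
Let $d = 1$, and let $\xi$ take the values $-1, 0, 1$ with probabilities $q/2, 1-q, q/2$, where $q \in [q_*, q^*] \subset (0,1)$ is uncertain. Then $\sA = [q_*, q^*]$ and $\Gamma(\Xi) = [0,1]$, so exact superhedging prices are not preserved. Theorem~\ref{t:ldp}(a) applies with
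\[
I(a) = \min_{q \in [q_*, q^*]} \Big\{ a \log \frac aq + (1-a) \log \frac{1-a}{1-q} \Big\}, \qquad a \in [0,1].
\]
As $\kappa$ grows, $V(\kappa)$ increases from the worst-case expectation for the variance interval $[q_*, q^*]$ to that for $[0,1]$.
\end{example}

\section{Proof of Theorem~\ref{t:sets}}\label{s:pfsets}

In this section we use only Standing Assumptions~\ref{sa:1} and~\ref{sa:2}.

\subsection{The ``Upper'' Part}
The following lemma is standard, compare \cite[Section 5.1]{Cr}. We write $[X]_t := h \sum_{k \leq t/h} \xi_k \xi_k^*$ for the realized covariance, interpolated linearly.

\begin{lemma}\label{l:upper}
Consider discrete processes started in $x_h \to x$, with $|\xi_k| \leq R$, conditional means $\sqrt h\, b_k$ with $|b_k| \leq R$, and conditional second moments $a_k$. The laws of $(X, [X])$ are tight, and every limit point is the law of $(X, \langle X\rangle)$ for a continuous semimartingale $X$.

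If $\dist((b_k, a_k), \Theta'(y_k)) \to 0$ uniformly, where $\Theta'$ is bounded, continuous and has compact convex values, then the characteristics of the limit lie in $\Theta'(X_t)$ a.e.
\end{lemma}

\begin{proof}
The interpolated sums $B^h := h\sum b_k$ and $C^h := h\sum a_k$ are uniformly Lipschitz. On the grid, $X - B^h$ is a martingale with increments of order $\sqrt h$, and $[X] - C^h$ is a martingale with increments of order $h$. The Burkholder--Davis--Gundy inequality gives tightness of $(X, B^h, C^h)$, and $[X] - C^h \to 0$. In any limit $(X,B,C)$, the process $X - B$ is a martingale with quadratic variation $C$. Under the additional assumption,
\begin{equation}\label{e:support}
p \cdot (B_t - B_s) + A : (C_t - C_s) \leq \int_s^t \max_{(b,a) \in \Theta'(X_r)} (p \cdot b + A : a) \, dr
\end{equation}
for all $s < t$, $p$ and $A$. Hence $(B', C') \in \Theta'(X)$ a.e. Passing to the filtration of $X$ replaces $B'$ by a conditional expectation and leaves $C'$ unchanged. By convexity, the inclusion persists.
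\end{proof}

It follows that $\sup_{P \in \sD^h(x_h)} \dist(P, \sC(x)) \to 0$.

\subsection{The ``Lower'' Part}
Let $G(x,p,A) := \max_{(b,a) \in \Theta(x)} (b \cdot p + \frac12 a : A)$. This is a uniformly elliptic Bellman operator that is continuous in $x$. We use two known facts.

\begin{itemize}
\item \cite{DKL}: For a ball $D$, $t > 0$, $q > d+1$ and $g \in C_c^\infty(\R^d)$, there is $u \in W^{1,2}_q((0,t) \times D)$ with $\partial_s u + G(x, Du, D^2u) = 0$ a.e. and $u = g$ on the terminal and lateral boundary.
\item \cite[Chapter 2]{Kr}: There is $C_0$, independent of $x$ and of $P \in \sC(x)$, such that $E^P \int_0^t |r(s,X_s)|\,ds \leq C_0 \|r\|_{L^{d+1}([0,t] \times \R^d)}$ for Borel $r$ and $t \leq T$.
\end{itemize}

For $t \in (0,T]$, set $S_t g(x) := \sup_{P \in \sC(x)} E^P[g(X_t)]$.

\begin{lemma}\label{l:onestep}
Let $g \in C_b(\R^d)$. Then $S_t g \in C_b(\R^d)$. Further, let $K$ be compact, $\eta > 0$ and $n_h h \to t$. There are selectors such that, for all small $h$ and every history $y$ with $\bar y \in K$, the position $Y$ reached $n_h$ steps after $y$ satisfies $E[g(Y)] \geq S_t g(\bar y) - \eta$.
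\end{lemma}

\begin{proof}
By tightness we may assume $g \in C_c^\infty$. Choose a ball $D \supset K$ that is left before time $t$ with probability at most $\eta$ by all the discrete and continuous processes started in $K$. Let $u$ be as above. Approximating $u$ in $W^{1,2}_q$, we find $w \in C_c^\infty(\R^{1+d})$ and a bounded continuous $r \geq 0$ with $C_0 \|r\|_{L^{d+1}} \leq \eta$ such that
\[
|w - u| \leq \eta, \qquad |\partial_s w + G(x, Dw, D^2w)| \leq r \qquad \text{on } [0,t] \times \bar D.
\]
Below, $C$ depends only on $\|g\|_\infty$. It\^o's formula up to the exit from $D$ gives $S_t g \leq w(0,\cdot) + C\eta$ on $K$.

In the discrete market, at elapsed time $s$ and history $y'$, select $\nu \in \cP_h(y')$ with
\[
b_h(\nu) \cdot Dw + \tfrac12 a(\nu) : D^2 w \geq G(\bar y', Dw, D^2w) - o(1),
\]
where the derivatives are taken at $(s, \bar y')$. This is possible by Standing Assumption~\ref{sa:2}, with a uniform $o(1)$. By Taylor's formula, before the exit from $D$ the conditional increment of $w$ is at least $-h\,r(s, \bar y') - o(h)$. Summing,
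\[
E[g(Y)] \geq w(0, \bar y) - E \int_0^t r(s, X_s)\, ds - C\eta - o(1),
\]
where $X$ is the continued path. Along any sequence of histories with $\bar y \to x$, the limit points of its law lie in $\sC(x)$, by Lemma~\ref{l:upper}. Hence the expected integral is at most $\eta + o(1)$, uniformly in $y$.

The same limit points show that $S_t g \geq w(0,\cdot) - C\eta$ on $K$. So $S_t g$ is a locally uniform limit of continuous functions, and both claims follow because $\eta$ is arbitrary.
\end{proof}

Put $m := \lfloor h^{-1/4} \rfloor$, and fix any selectors for the first $m$ steps. Let $\sD^h_0 \subset \sD^h(x_h)$ be the set of laws that use them. We call $\varphi = \varphi_n(X_{t_1}, \dots, X_{t_n})$ a \emph{test function} if $0 = t_0 < t_1 < \dots < t_n \leq T$ and $\varphi_n$ is bounded and Lipschitz.

\begin{lemma}\label{l:values}
Every test function satisfies $\liminf_{h} \sup_{P \in \sD^h_0} E^P[\varphi] \geq \sup_{P \in \sC(x)} E^P[\varphi]$.
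\end{lemma}

\begin{proof}
With $x_0 := x$, define backwards
\[
\varphi_{j-1}(x_1, \dots, x_{j-1}) := S_{t_j - t_{j-1}} \big[ \varphi_j(x_1, \dots, x_{j-1}, \cdot\,) \big](x_{j-1}).
\]
Since $S_t$ is a contraction for the supremum norm, Lemma~\ref{l:onestep} shows that $\varphi_j$ is bounded and continuous, and Lipschitz in its first $j-1$ arguments. The conditional laws of $P \in \sC(x)$ given the past at time $s$ lie, after a time shift, in $\sC(X_s)$, see \cite{CN, NN}. Therefore $E^P[\varphi] \leq \varphi_0$.

Conversely, by tightness we may confine all $X_{t_j}$ to a compact set $K$ at an arbitrarily small cost. Divide $K^{j-1}$ into finitely many small cells. Between the grid times closest to $t_{j-1}$ and $t_j$, use the selectors of Lemma~\ref{l:onestep} for $g = \varphi_j(x_1, \dots, x_{j-1}, \cdot\,)$, where $(x_1, \dots, x_{j-1})$ is a fixed point of the cell that was visited. For $j = 1$, start after step $m$. This is harmless, as $mh \to 0$ and $|y_m - x_h| \leq Rm\sqrt h \to 0$. By backward induction, the resulting expectation of $\varphi$ is asymptotically at least $\varphi_0$, up to an arbitrarily small error.
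\end{proof}

It remains to compensate for the lack of convexity. Let $P \in \sC(x)$, let $\Phi = (\varphi^1, \dots, \varphi^n)$ be a vector of test functions bounded by one, and set $Z_h := \{ E^{P'}[\Phi] : P' \in \sD^h_0 \}$. Lemma~\ref{l:values}, applied to linear combinations of the $\varphi^i$, and separation in $\R^n$ give
\begin{equation}\label{e:hull}
\dist(E^P[\Phi], \co Z_h) \to 0.
\end{equation}

A law in $\cP_h(y)$ has variance at least $\delta_0/2$ in every direction and is supported in a ball of radius $R$. Hence its atoms have mass at most $1-c$, for some $c > 0$. So the histories at step $m$ can be divided into finitely many Borel cells of mass at most $2(1-c)^m$.

Take a convex combination $\sum_i \alpha_i E^{P_i}[\Phi]$ with $P_i \in \sD^h_0$. Give each cell, independently, the label $i$ with probability $\alpha_i$, and continue from this cell with the selectors of $P_i$. Every labelling defines an element of $\sD^h_0$. Its vector of expectations has mean $\sum_i \alpha_i E^{P_i}[\Phi]$ and total variance at most $2n(1-c)^m$. Thus every point of $\co Z_h$ is within $(2n(1-c)^m)^{1/2}$ of $Z_h$, and \eqref{e:hull} holds with $Z_h$ in place of $\co Z_h$.

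Countably many test functions determine a law, and the sets $\sD^h(x_h)$ are uniformly tight. A diagonal argument therefore gives $P_h \in \sD^h(x_h)$ with $P_h \to P$. Since $\sC(x)$ is compact, $\sup_{P \in \sC(x)} \dist(P, \sD^h(x_h)) \to 0$. This proves Theorem~\ref{t:sets}. \qed

\section{Proofs of Theorems~\ref{t:threshold} and~\ref{t:ldp}}\label{s:pfprices}

\subsection{Tilting and Duality}
Let $\nu \in \co \cP_h(y)$ and $|v| = 1$. Then $\int |v \cdot \xi|\, d\nu \geq \delta_0/R$ and $|\int v \cdot \xi \, d\nu| \leq R \sqrt h$. Hence there is $c_0 > 0$ such that
\begin{equation}\label{e:interior}
\nu(v \cdot \xi \geq c_0) \geq c_0.
\end{equation}
It follows that $\ell(\nu,p,A) \geq c_0|p| + \log c_0 - R^2\|A\|$. So the minima over $p$ of $\ell$ and of $\max_\nu \ell$ are attained for $|p| \leq C(1 + \|A\|)$. At the minimizer of $\ell(\nu, \cdot\,, A)$, the tilted law $e^{p \cdot \xi + \xi \cdot A\xi - \ell}\,\nu$ is centered. As $e^\ell$ is affine in $\nu$ and convex in $p$, the minimax theorem and the Gibbs variational principle give
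\begin{equation}\label{e:gibbs}
H_h(y,A) = \sup \big\{ A : a(\mu) - \Ent(\mu \,|\, \nu) : \nu \in \co \cP_h(y), \ \mu \text{ centered} \big\}.
\end{equation}
Here $\Ent$ is the relative entropy. The supremum is unchanged if we require $d\mu/d\nu \leq e^{C(1 + \|A\|)}$.

We also need a small tilt. If $\nu$ has mean $\bar\xi = O(\sqrt h)$ and covariance matrix $\Sigma$, let
\begin{equation}\label{e:tilt}
\hat\nu(d\xi) := \big(1 - \bar\xi \cdot \Sigma^{-1}(\xi - \bar\xi)\big)\, \nu(d\xi).
\end{equation}
This is a centered probability measure with
\[
a(\hat\nu) = a(\nu) + O(\sqrt h), \qquad \int (d\hat\nu/d\nu)^2 \, d\nu \leq 1 + Ch.
\]
In particular $\Ent(\hat\nu \,|\, \nu) \leq Ch$. By \eqref{e:gibbs}, any $H$ as in Condition~\ref{c:H} satisfies
\begin{equation}\label{e:H}
H(x,0) = 0, \qquad H(x,A) \geq \max_{a \in \sA(x)} A : a, \qquad \sup_x |H(x,A)| < \infty.
\end{equation}

Call $P$ a \emph{randomized model} if its increments are drawn from laws in $\co \cP_h(y)$, which may also depend on independent auxiliary randomness. Conditioning on this randomness, and on the variables that realize the finite mixtures, shows that the law of the prices is a mixture of elements of $\sD^h(x)$. Thus
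\begin{equation}\label{e:mix}
P(B) \leq \sup_{P' \in \sD^h(x)} P'(B) \quad \text{for every universally measurable } B \subset \Omega.
\end{equation}

Let $\sQ_h$ be the set of discrete martingale laws that are absolutely continuous with respect to some randomized model. The sets $\co \cP_h(y)$ are convex and have an analytic graph, and \eqref{e:interior} gives absence of arbitrage. The superhedging theorem of \cite{BN} then yields the following.

\begin{lemma}\label{l:BN}
A bounded Borel claim $g$ can be superhedged, almost surely under every $P \in \sD^h(x)$, from the capital $\sup_{Q \in \sQ_h} E^Q[g]$.
\end{lemma}

Conversely, suppose that $(z,\phi)$ is admissible and that the prices form a martingale under some $Q \ll P$, where $P$ is a randomized model. A martingale transform with a nonnegative terminal value is a martingale \cite{JS}. Hence
\begin{equation}\label{e:weak}
z = E^Q[W] \geq E^Q[f] - \|f\|_\infty\, Q(W < f).
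\end{equation}

\subsection{The ``Upper'' Part}

\begin{proposition}\label{p:upper}
Let $H$ be continuous, satisfy \eqref{e:H}, and satisfy
\[
\limsup_{h \to 0} \sup_y \big( H_h(y,A) - H(\bar y, A) \big) \leq 0 \quad \text{for every } A.
\]
Define $V$ by \eqref{e:IJ} and \eqref{e:V}. Then $V$ is right-continuous on $[0,\infty)$, and $\limsup_h h\log(1/\eps_h) \leq \kappa$ implies $\limsup_h \pi_h^{\eps_h}(f) \leq V(\kappa)$.
\end{proposition}

\begin{proof}
By \eqref{e:H}, $I \geq 0$ and $I(x, \cdot\,) = 0$ on $\sA(x)$. We first note that
\begin{equation}\label{e:paste}
V(\kappa) = \sup_{Q \in \sM_R(x)} E^Q[f \, 1_{\{J_T \leq \kappa\}}].
\end{equation}
Indeed, given $Q$, let $\tau := \inf\{t : J_t > \kappa\} \wedge T$, and continue after $\tau$ with a measurable selection from $\sM(X_\tau)$. The new law satisfies $J_T \leq \kappa$ a.s. The paths with $J_T \leq \kappa$ are not changed, and $f \geq 0$.

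Let $A^1, A^2, \dots$ enumerate the $\bS$-valued step functions on $[0,T]$ with rational data, and put
\[
J^i := \int_0^T A^i_t : d\langle X\rangle_t - \int_0^T H(X_t, A^i_t)\, dt.
\]
Then $J^i$ is a continuous function of $(X, \langle X\rangle)$. Moreover $J_T = \sup_i J^i$, because step functions approximate bounded measurable ones almost everywhere. The laws of $(X, \langle X \rangle)$ under $\sM_R(x)$ form a compact set. The functions $f\,1_{\{\max_{i \leq n} J^i \leq \kappa + \eta\}}$ are upper semicontinuous, and they decrease to $f\,1_{\{J_T \leq \kappa\}}$ as $n \uparrow \infty$ and $\eta \downarrow 0$. With \eqref{e:paste}, this gives
\begin{equation}\label{e:dini}
V_{n,\eta} := \sup_{Q \in \sM_R(x)} E^Q \big[ f\, 1_{\{\max_{i \leq n} J^i \leq \kappa + \eta\}} \big] \ \downarrow\ V(\kappa).
\end{equation}
Since $V(\kappa + \eta) \leq V_{n,\eta}$, the function $V$ is right-continuous.

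Fix $n$ and $\eta$. Let $p_h(y,A)$ be a Borel minimizer in the definition of $H_h$. Writing $y^k = (y_0, \dots, y_k)$, define
\[
Z^i := \sum_{k < N} \Big( p_h(y^k, A^i_{kh}) \cdot \xi_{k+1} + \xi_{k+1} \cdot A^i_{kh}\, \xi_{k+1} - H_h(y^k, A^i_{kh}) \Big),
\]
and let $B := \{ \max_{i \leq n} hZ^i > \kappa + \eta \}$. By successive conditioning, $E^P[e^{Z^i}] \leq 1$ for every $P \in \sD^h(x)$. Hence, for small $h$,
\[
\sup_{P \in \sD^h(x)} P(B) \leq n\, e^{-(\kappa + \eta)/h} \leq \eps_h.
\]
A superhedge of $f 1_{B^c}$ is admissible and fails only on $B$. By Lemma~\ref{l:BN},
\[
\pi_h^{\eps_h}(f) \leq \sup_{Q \in \sQ_h} E^Q[f 1_{B^c}].
\]

Take $Q_h \in \sQ_h$ that attain these suprema up to $o(1)$. By Lemma~\ref{l:upper}, along a subsequence the laws of $(X,[X])$ converge to the law of $(X, \langle X\rangle)$ under some $Q \in \sM_R(x)$. Under $Q_h$, the sum $h \sum_k p_h \cdot \xi_{k+1}$ is a martingale sum of variance $O(h)$. The assumption on $H$ therefore gives
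\[
hZ^i \geq J^i(X, [X]) - o(1) \quad \text{in $Q_h$-probability.}
\]
By the Portmanteau theorem, $\limsup_h E^{Q_h}[f 1_{B^c}] \leq V_{n, 2\eta}$. Now use \eqref{e:dini}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(i)]
Take $H(x,A) := \max_{a \in \sA(x)} A : a + R^4 \|A\|^2$. Hoeffding's lemma gives $\ell(\nu,0,A) \leq A : a(\nu) + R^4\|A\|^2$, so Proposition~\ref{p:upper} applies. Here $I(x,a) = \dist(a, \sA(x))^2/(4R^4)$, whence $V(0) = \pi(f)$. By right-continuity, $V(\kappa) < z$ for some $\kappa > 0$. Apply the proposition with $\eps_h = e^{-\kappa/h}$.
\end{proof}

Proposition~\ref{p:upper} also gives the upper bound in \eqref{e:bounds}.

\subsection{The ``Lower'' Part}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(ii)]
The sets $\{\hat\nu : \nu \in \cP_h(y)\}$ from \eqref{e:tilt} form a discrete market that satisfies the standing assumptions with the limit $\{0\} \times \sA$. Given $Q \in \sM(x)$, Theorem~\ref{t:sets} provides laws $Q_h \to Q$ in this market. Replacing each selected $\hat\nu$ by a corresponding $\nu$ gives $P_h \in \sD^h(x)$ with $Q_h \ll P_h$ and
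\[
E^{P_h}[(dQ_h/dP_h)^2] \leq (1 + Ch)^N \leq e^{CT}.
\]
If $(z,\phi)$ is admissible and fails with probability at most $\eps_h$, the Cauchy--Schwarz inequality gives $Q_h(W < f) \leq (e^{CT}\eps_h)^{1/2}$. By \eqref{e:weak}, $z \geq E^Q[f] - o(1)$.
\end{proof}

We use the following standard fact \cite[Theorem 4.32]{RW}.

\begin{lemma}\label{l:cut}
Let convex sets $E_n$ converge to $E$ in the sense of Painlev\'e--Kuratowski. Let $L$ be closed and convex, with an interior that meets $E$. If the sets $E_n \cap L$ are uniformly bounded, then $\mathsf h(E_n \cap L, E \cap L) \to 0$.
\end{lemma}

\begin{proof}[Proof of the lower bound in \eqref{e:bounds}]
Let $Q$ be regular, with constants $\delta < \delta_0$ and $M$, and let $J_T < \kappa$ a.s. The idea is to record the entropy in an additional coordinate and to apply Theorem~\ref{t:sets} in dimension $d+1$.

\emph{Step 1: the cost sets.} Let $E_h(y)$ be the set of pairs $(c, a(\mu))$ such that $\mu$ is centered and, for some $\nu \in \co \cP_h(y)$,
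\begin{equation}\label{e:triple}
\mu \leq h^{-1}\nu, \qquad \Ent(\mu \,|\, \nu) \leq c.
\end{equation}
This set is convex, and its closure is the epigraph of a convex function. By \eqref{e:gibbs}, the conjugate of this function equals $H_h(y,A)$ for each fixed $A$ and all small $h$. Pointwise convergence of finite convex functions implies convergence of the epigraphs of their conjugates \cite[Theorems 7.17, 11.34]{RW}. The interior of $L := \{(c,a) : c \leq M,\ a \geq \delta \Id\}$ contains $\{0\} \times \sA(x)$, which lies in the epigraph of $I(x,\cdot\,)$. Therefore Lemma~\ref{l:cut} shows that
\[
E(x) := \{ (c,a) : I(x,a) \leq c \leq M, \ a \geq \delta \Id \}
\]
is continuous in $x$, and that $\sup_y \mathsf h(E_h(y) \cap L, E(\bar y)) \to 0$. For the uniformity, take any sequence of histories and pass to a subsequence along which the uniformly Lipschitz functions $H(\bar y, \cdot\,)$ and the sets $\sA(\bar y)$ converge.

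\emph{Step 2: the auxiliary market.} Fix $\vartheta \in (0,1)$. For $(c,\mu,\nu)$ as in \eqref{e:triple} with $(c, a(\mu)) \in L$, consider the law of
\[
(\xi, \ \sqrt h\, c + \vartheta \zeta),
\]
where $\xi$ has law $\mu$ and $\zeta$ is an independent fair sign. By Step 1, these laws form a discrete market in $\R^{d+1}$ that satisfies the standing assumptions with the limit
\[
\big\{ \big( (0,c), \operatorname{diag}(a, \vartheta^2) \big) : (c,a) \in E(x) \big\}.
\]
If $\beta$ is a Brownian motion independent of $X$, the law of $(X, J + \vartheta\beta)$ under $Q$ belongs to the corresponding continuous market. By Theorem~\ref{t:sets}, it is the limit of laws $Q_h$ of discrete processes $(X,Y)$ with selectors $(c_k, \mu_k, \nu_k)$. Let $P_h$ be obtained by drawing $\xi_{k+1}$ from $\nu_k$ instead of $\mu_k$. It is a randomized model, and
\[
\Lambda := \log \frac{dQ_h}{dP_h} = \sum_{k < N} \log \frac{d\mu_k}{d\nu_k}(\xi_{k+1}).
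\]

\emph{Step 3: the change of measure.} Under $Q_h$, the $k$-th summand has conditional mean at most $c_k$. By \eqref{e:triple}, its conditional second moment is at most $C\log^2 h$. Thus
\[
h\Lambda \leq h \sum_k c_k + o(1) = Y_T - \vartheta \sqrt h \sum_k \zeta_k + o(1) \quad \text{in probability.}
\]
For $\eta > 0$, the Portmanteau theorem and Chebyshev's inequality give
\[
\limsup_{h \to 0} Q_h(h\Lambda > \kappa - \eta) \leq Q(J_T + \vartheta\beta_T \geq \kappa - 3\eta) + T\vartheta^2/\eta^2 =: \rho(\vartheta, \eta).
\]
Let $(z,\phi)$ be admissible and fail with probability at most $\eps_h$. By \eqref{e:mix},
\[
Q_h(W < f) \leq Q_h(h\Lambda > \kappa - \eta) + e^{(\kappa - \eta)/h}\, \eps_h,
\]
and the last term tends to zero. Now \eqref{e:weak} yields
\[
\liminf_{h \to 0} \pi_h^{\eps_h}(f) \geq E^Q[f] - \|f\|_\infty\, \rho(\vartheta,\eta).
\]
As $\vartheta \to 0$ and then $\eta \to 0$, we have $\rho(\vartheta,\eta) \to 0$, because $J_T < \kappa$ a.s.
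\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}(a) and (b)]
In case (b), every $Q$ with $J_T < \infty$ a.s. is regular. So $V^\circ(\kappa) \geq V(\kappa')$ for $\kappa' < \kappa$, and $V^\circ = V$ at the continuity points of the monotone function $V$.

In case (a), we have $I(x, \sigma(x) \alpha \sigma(x)^*) = I_0(\alpha)$, where $I_0$ is the conjugate of $H_0$. By \eqref{e:H}, $I_0(\alpha_0) = 0$ for some positive definite $\alpha_0$. Let $Q$ satisfy $J_T \leq \kappa$ a.s. On an extension of the space, write $dX = \sigma(X) \alpha^{1/2} d\beta$ with a Brownian motion $\beta$ and a bounded process $\alpha$. Put
\[
\alpha^n := \begin{cases} (1 - 1/n)\, \alpha + \alpha_0/n, & I_0(\alpha) \leq n, \\ \alpha_0, & \text{otherwise,} \end{cases}
\]
and solve $dX^n = \sigma(X^n) (\alpha^n)^{1/2} d\beta$ with $X^n_0 = x$. Since $\alpha^n \to \alpha$ a.e. and $\sigma$ is Lipschitz, $X^n \to X$ uniformly in probability. The law of $X^n$ is regular, and by convexity its cost is at most $(1 - 1/n)\kappa$. Hence $V^\circ(\kappa) = V(\kappa)$.
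\end{proof}

\section{Proofs of Theorems~\ref{t:exact}, \ref{t:nogo} and~\ref{t:memory}}\label{s:pfexact}

\subsection{The Criterion}
Suppose that $\Xi \subset \{|\xi| \leq R\}$ is compact and that $\max_{\xi \in \Xi} v \cdot \xi \geq c_0$ for all unit vectors $v$. By the minimax theorem,
\begin{equation}\label{e:gamma}
\max_{a \in \Gamma(\Xi)} A : a = \min_{|p| \leq 2R^2\|A\|/c_0} \ \max_{\xi \in \Xi}\, (p \cdot \xi + \xi \cdot A\xi).
\end{equation}
So $\Gamma$ is uniformly continuous on the class of such sets. By \eqref{e:interior}, this class contains all $\Xi_h(y)$ and $\Xi(x)$.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Write $K(x) := \Gamma(\Xi(x))$. By \eqref{e:tilt}, $\sA(x) \subset K(x)$. Under $Q \in \sQ_h$, the conditional second moments lie in $\Gamma(\Xi_h(y))$. Lemmas~\ref{l:upper} and~\ref{l:BN} give
\[
\limsup_{h \to 0} \pi_h^0(f) \leq \sup_{Q \in \sM(x; K)} E^Q[f].
\]
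If $K = \sA$, this and Theorem~\ref{t:threshold}(ii) prove the convergence.

For the converse, let $\mathcal N_h(y)$ be the convex set of centered laws that are absolutely continuous with respect to an element of $\co \cP_h(y)$. As $\theta \to \infty$, Laplace's method shows that $H_h(y, \theta A)/\theta$ tends to the right side of \eqref{e:gamma} for $\Xi = \Xi_h(y)$. By \eqref{e:gibbs}, the second moments of $\mathcal N_h(y)$ are therefore dense in $\Gamma(\Xi_h(y))$.

Let $\delta \in (0, \delta_0)$. By Lemma~\ref{l:cut}, the sets $\{\mu \in \mathcal N_h(y) : a(\mu) \geq \delta \Id\}$ form a discrete market that satisfies the standing assumptions with the limit $\{0\} \times K_\delta$, where $K_\delta(x) := K(x) \cap \{a \geq \delta \Id\}$. Its laws are dominated by randomized models. Theorem~\ref{t:sets} and \eqref{e:weak} give
\[
\liminf_{h \to 0} \pi_h^0(f) \geq \sup_{Q \in \sM(x; K_\delta)} E^Q[f].
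\]

Now suppose that $K(x) \neq \sA(x)$. Moving a point of $K(x) \setminus \sA(x)$ slightly towards $\sA(x)$, we find $\delta$ and $a^0 \in K_\delta(x) \setminus \sA(x)$. The nearest point to $a^0$ in $K_\delta(x')$ is a continuous function of $x'$. The martingale problem with this covariance has a solution $Q^0 \in \sM(x; K_\delta)$, and $Q^0 \notin \sM(x)$. Since $\sM(x)$ is compact and convex, there is a bounded continuous $f \geq 0$ with $E^{Q^0}[f] > \pi(f)$. The prices of this claim do not converge to $\pi(f)$.
\end{proof}

\subsection{The Obstruction}
Let $\xi_0, \dots, \xi_d$ be affinely independent, with barycentric coordinates $\lambda_i(\xi)$. The matrices $E_{ij} := (\xi_i - \xi_j)(\xi_i - \xi_j)^*$, $i < j$, form a basis of $\bS$. Since $\sum_i \lambda_i = 1$,
\begin{equation}\label{e:D}
D(\xi) := \xi\xi^* - \sum_i \lambda_i(\xi)\, \xi_i \xi_i^* = -\sum_{i < j} \lambda_i(\xi)\lambda_j(\xi)\, E_{ij}.
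\end{equation}
In particular, $D(\xi) = 0$ only at the points $\xi_i$.

\begin{lemma}\label{l:simplex}
Let $\bar a$ be a positive definite extreme point of $\Gamma(\Xi)$. There are affinely independent $\xi_0, \dots, \xi_d \in \Xi$ with the following properties.
\begin{enumerate}
\item[(i)] $\bar a = \sum_{i<j} w_i w_j E_{ij}$, where all $w_i > 0$.
\item[(ii)] For each $\xi \in \Xi$, we have $\bar a + tD(\xi) \in \Gamma(\Xi)$ for small $t > 0$.
\item[(iii)] $a(\mu') - \bar a = \int D \, d\mu'$ for every centered law $\mu'$ on $\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $\bar a = a(\mu)$ for a finitely supported centered law $\mu$ on $\Xi$. As $\bar a$ is positive definite, the support contains affinely independent points $\xi_0, \dots, \xi_d$. For $\xi \in \Xi$, the signed measure $\rho_\xi := \delta_\xi - \sum_i \lambda_i(\xi)\delta_{\xi_i}$ has mass zero, mean zero and second moment $D(\xi)$. For small $t > 0$, the measure $\mu + t\rho_\xi$ is a probability measure, which proves (ii).

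If $\xi$ were a further point of the support, then $\mu - t\rho_\xi$ would be a probability measure too, and $\bar a$ would not be extreme. Thus $\mu = \sum_i w_i \delta_{\xi_i}$ with $w_i = \lambda_i(0) > 0$. Then (i) is \eqref{e:D} at $\xi = 0$. Finally, (iii) holds because $\int \lambda_i \, d\mu' = \lambda_i(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nogo}]
(i) Each of the two sets $K$ has a greatest element $\bar a$, which is diagonal. Moreover, $\bar a - t e_k e_k^* \in K$ for small $t > 0$ and every coordinate vector $e_k$. Suppose that $K = \Gamma(\Xi)$, and apply Lemma~\ref{l:simplex} to $\bar a$.

By part (ii) of the lemma, $D(\xi) \leq 0$ for all $\xi \in \Xi$. The quadratic form $D(\xi)$ takes the value $-\lambda_i(\xi)(1 - \lambda_i(\xi))$ at the gradient of $\lambda_i$. Hence all $\lambda_i$ are nonnegative on $\Xi$. By part (iii), $\bar a - K$ lies in the convex cone generated by the $E_{ij}$.

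So each $e_k e_k^*$ is a nonnegative combination of the $E_{ij}$. Having rank one, it is a multiple of a single $E_{ij}$. The diagonal matrix $\bar a$ is therefore a combination of only $d$ elements of the basis. By part (i), all of its $d(d+1)/2 > d$ coefficients are positive, which is a contradiction.

(ii) For fixed $R$, the sets in $\mathcal K$ that are representable with $\Xi \subset \{|\xi| \leq R\}$ form a closed family. Indeed, let $\Gamma(\Xi_n) \to K \in \mathcal K$. The argument for \eqref{e:interior} gives a common constant $c_0$, and a subsequence of $(\Xi_n)$ converges to some $\Xi$. Then $K = \Gamma(\Xi)$ by \eqref{e:gamma}. It remains to show that the nonrepresentable sets are dense.

Take $K \in \mathcal K$ and a positive definite $\bar a \notin K$ close to $K$. By strict separation, there are a unit vector $U \in \bS$ and $L > 0$ such that $K - \bar a$ lies in the interior of the round cone
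\[
\mathcal C := \{ tU + Z : Z \perp U, \ \|Z\| \leq Lt \}.
\]
For small $\eta > 0$, let
\[
F := \{ \bar a + tU + Z : Z \perp U, \ 0 \leq t \leq \eta, \ \|Z\| \leq L(t - t^2) \}, \qquad K' := \co(K \cup F).
\]
Then $K' \in \mathcal K$ is close to $K$. All its points other than $\bar a$ lie in $\bar a + \operatorname{int} \mathcal C$, and the closed cone generated by $K' - \bar a$ is $\mathcal C$.

Suppose that $K' = \Gamma(\Xi)$, and apply Lemma~\ref{l:simplex} to $\bar a$. By part (ii), $D(\xi) \in \operatorname{int} \mathcal C$ for $\xi \in \Xi \setminus \{\xi_0, \dots, \xi_d\}$. Let $\mathcal E$ be the closure of the set of the corresponding unit vectors $D(\xi)/\|D(\xi)\|$. The convex cone generated by $\mathcal E$ is closed, because $\mathcal E$ is a compact subset of $\mathcal C \setminus \{0\}$ and $\mathcal C$ is pointed. By part (iii), it equals $\mathcal C$. Every boundary ray of $\mathcal C$ is extreme, so it meets $\mathcal E$.

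A point of $\mathcal E \cap \partial \mathcal C$ can arise only as a limit along points $\xi$ that tend to some $\xi_i$. By \eqref{e:D}, it then lies in the span of the $d$ matrices $E_{jk}$ with $i \in \{j,k\}$. Thus $\partial \mathcal C$ is covered by $d+1$ proper subspaces of $\bS$. This is impossible for a round cone in dimension $d(d+1)/2 \geq 3$.

The last statement of the theorem follows from Theorem~\ref{t:exact}.
\end{proof}

\subsection{Markets with Memory}

\begin{proof}[Proof of Theorem~\ref{t:memory}]
Divide the steps into blocks of length $n := \lceil h^{-1/4} \rceil$. Consider a history $y = (y_0, \dots, y_k)$ whose current block starts at step $j$. Put $K := \sA(y_j)$ and $\Sigma_k := \sum_{j < i \leq k} \xi_i\xi_i^*$. Let $A_k$ be the difference between $\Sigma_k$ and its nearest point in $(k-j)K$, and let $\gamma_k := \max_{a \in K} A_k : a$.

Choose $R_0$ with $R_0^2 \geq d \operatorname{tr} a$ for all $a \in \bigcup_x \sA(x)$. Let $\cP_h(y)$ consist of the laws of $\sqrt h\, b + \zeta$, where $\zeta$ is symmetric and
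\[
|\zeta| \leq R_0, \qquad \zeta \cdot A_k \zeta \leq \gamma_k, \qquad (b, E[\zeta\zeta^*]) \in \Theta(y_j).
\]
These increments are bounded by a constant $R$. On histories with a larger increment in the current block, which never occur, we use $\bar y$ in place of $y_j$ and set $A_k := 0$. The sets $\cP_h(y)$ are compact and have a Borel graph.

Every $(b,a) \in \Theta(y_j)$ is attained. Indeed, there is an orthonormal basis $o_1, \dots, o_d$ in which all diagonal entries of $a^{1/2} A_k a^{1/2}$ equal $(A_k : a)/d$. Then the uniform law on the points $\pm\sqrt d\, a^{1/2} o_i$ is an admissible law for $\zeta$ with second moment $a$. Since $|\bar y - y_j| \leq Rn\sqrt h \to 0$ and $\Theta$ is uniformly continuous, the standing assumptions hold.

The nearest point to $\Sigma_k$ has the form $(k-j)a^*$, where $a^* \in K$ and $A_k : a^* = \gamma_k$. On every possible path,
\begin{align*}
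\dist(\Sigma_k + \xi_{k+1}\xi_{k+1}^*, (k+1-j)K)^2 &\leq \|A_k + \xi_{k+1}\xi_{k+1}^* - a^*\|^2 \\
&\leq \|A_k\|^2 + C\sqrt h\, \|A_k\| + C \leq \|A_k\|^2 + C,
\end{align*}
where we used $\|A_k\| \leq Cn$. Therefore the average of $\xi\xi^*$ over each block is within $Cn^{-1/2}$ of $\sA(y_j)$.

It follows that every limit point of laws in $\sQ_h$ satisfies \eqref{e:support} with $p = 0$ and $\Theta' = \Theta$. So it belongs to $\sM(x)$. Lemma~\ref{l:BN} gives $\limsup_h \pi_h^0(f) \leq \pi(f)$, and Theorem~\ref{t:threshold}(ii) gives the reverse inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G. Barles and P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991).

\bibitem{BeS} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

\bibitem{Bl} D. Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} 6 (1956).

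\bibitem{BN} B. Bouchard and M. Nutz. Arbitrage and duality in nondominated discrete-time models. \emph{Ann. Appl. Probab.} 25 (2015).

\bibitem{CD} A. Cohen and Y. Dolinsky. A scaling limit for utility indifference prices in the discretised Bachelier model. \emph{Finance Stoch.} 26 (2022).

\bibitem{Cr} D. Criens. Robust market convergence: from discrete to continuous time. arXiv:2402.16108, 2024.

\bibitem{CN} D. Criens and L. Niemann. Nonlinear continuous semimartingales. \emph{Electron. J. Probab.} 28 (2023).

\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner. Weak approximation of $G$-expectations. \emph{Stochastic Process. Appl.} 122 (2012).

\bibitem{DKL} H. Dong, N. V. Krylov and X. Li. On fully nonlinear elliptic and parabolic equations with VMO coefficients in domains. \emph{St. Petersburg Math. J.} 24 (2013).

\bibitem{FL} H. F\"ollmer and P. Leukert. Quantile hedging. \emph{Finance Stoch.} 3 (1999).

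\bibitem{He} H. He. Convergence from discrete- to continuous-time contingent claims prices. \emph{Rev. Financ. Stud.} 3 (1990).

\bibitem{JS} J. Jacod and A. N. Shiryaev. Local martingales and the fundamental asset pricing theorems in the discrete-time case. \emph{Finance Stoch.} 2 (1998).

\bibitem{KS} D. M. Kreps and W. Schachermayer. Asymptotic synthesis of contingent claims with controlled risk in a sequence of discrete-time markets. \emph{Theor. Econ.} 16 (2021).

\bibitem{Kr} N. V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{KD} H. J. Kushner and P. Dupuis. \emph{Numerical Methods for Stochastic Control Problems in Continuous Time}. 2nd ed., Springer, 2001.

\bibitem{Ku} S. Kusuoka. Limit theorem on option replication cost with transaction costs. \emph{Ann. Appl. Probab.} 5 (1995).

\bibitem{MT} T. Matsuda and A. Takemura. Game-theoretic derivation of upper hedging prices of multivariate contingent claims and submodularity. \emph{Jpn. J. Ind. Appl. Math.} 37 (2020).

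\bibitem{My} P. A. Mykland. Conservative delta hedging. \emph{Ann. Appl. Probab.} 10 (2000).

\bibitem{NKTT} R. Nakajima, M. Kumon, A. Takemura and K. Takeuchi. Approximations and asymptotics of upper hedging prices in multinomial models. \emph{Jpn. J. Ind. Appl. Math.} 29 (2012).

\bibitem{NN} A. Neufeld and M. Nutz. Nonlinear L\'evy processes and their characteristics. \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{Nu} M. Nutz. Robust superhedging with jumps and diffusion. \emph{Stochastic Process. Appl.} 125 (2015).

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}

\end{document}
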